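\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Baff}{\mathcal{B}_{\mathit{aff}}}
\newcommand{\Binf}{\mathcal{B}_\infty}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Topology of polynomials of varying degree]{Two numerical invariants and the topology of complex polynomials of varying degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
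We prove a global $\mu$-constant theorem with no hypothesis on the degree.
Let $(f_t)$ be a continuous family of polynomials in $n\ne3$ complex variables,
with isolated singularities in the affine space and at infinity. The $f_t$ are
all topologically equivalent if and only if the Euler characteristic of the
generic fiber and the number of critical values are constant. For every $n$,
these two conditions force the critical values to move continuously and prevent
critical points from escaping to infinity. For $n=3$ we obtain topological
equivalence when the degree and the degree of the reduced curve at infinity are
also constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Cc^n\to\Cc$ be a polynomial, $n\ge2$. Away from finitely many values $f$
is a locally trivial fibration. We write $F_s=f^{-1}(s)$, and $\chi(f)$ for the
Euler characteristic of the generic fiber. Two polynomials $f,g$ are
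\emph{topologically equivalent} if $g\circ\Phi=\Psi\circ f$ for some
homeomorphisms $\Phi$ of $\Cc^n$ and $\Psi$ of $\Cc$.

\subsection{Affine singularities}
Assume that $f$ has finitely many critical points. We denote by $\mu_c$ the sum
of the Milnor numbers of those lying on $F_c$, and we put
$$\Baff=\{c\mid\mu_c>0\},\qquad \mu=\sum_c\mu_c .$$

\subsection{Singularities at infinity}
Write $f=f^d+f^{d-1}+\cdots$ as a sum of homogeneous forms, $d=\deg f$. The
singular points at infinity of the closure $\bar F_c\subset\Pp^n$ form the set
$$\Sigma=\Big\{\frac{\partial f^d}{\partial x_1}=\cdots=
\frac{\partial f^d}{\partial x_n}=f^{d-1}=0\Big\}\subset\Pp^{n-1}.$$
As in \cite{Br,Bo1}, we say that $f$ has \emph{isolated singularities} if the
set of critical points and the set $\Sigma$ are both finite. For $n=2$ this only
means that the fibers are reduced. Let $\lambda_c$ be the sum of the Milnor
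numbers of $\bar F_c$ at the points of $\Sigma$, minus the same sum for a
generic value. We put
$$\Binf=\{c\mid\lambda_c>0\},\qquad\lambda=\sum_c\lambda_c,\qquad
\B=\Baff\cup\Binf ,$$
and we call $\B$ the set of \emph{critical values}. By \cite{Pa,ST1}, $f$ is a
fibration over $\Cc\setminus\B$, its generic fiber is homotopy equivalent to a
wedge of $\mu+\lambda$ spheres of dimension $n-1$, and
\begin{equation}\label{eq:chi}
\chi(F_c)-\chi(f)=(-1)^n(\mu_c+\lambda_c).
\end{equation}

\subsection{Statement of the results}
A \emph{continuous family} $(f_t)_{t\in[0,1]}$ is a family of polynomials of
bounded degree whose coefficients are continuous in $t$. The degree of $f_t$ is
allowed to vary.

\begin{theorem}\label{th:A}
Let $n\ne3$ and let $(f_t)$ be a continuous family of polynomials with isolated
singularities. The $f_t$ are all topologically equivalent if and only if
$\chi(f_t)$ and $\#\B(f_t)$ are independent of $t$.
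\end{theorem}

\begin{remark}
Bodin \cite[Theorem 1]{Bo1} assumes that the five numbers $\mu$, $\lambda$,
$\#\B$, $\#\Baff$, $\#\Binf$ are constant and that $\Binf$ is continuous. He
concludes that the fibrations over $\Cc\setminus\B$ are equivalent. He obtains
topological equivalence when $n\ne3$ and $\Binf$ is empty, and when $n=2$ and the
degree is constant.
\end{remark}

\begin{remark}
The closest result is due to Bodin and Tib\u ar \cite{BT}. They prove
Theorem~\ref{th:A} under two more hypotheses: the degree is constant, and the
projective hypersurface $\{f_t^d=0\}$ has isolated singularities. The second
hypothesis is stronger than the finiteness of $\Sigma$. The hypothesis on the
degree was removed in \cite{Bo2} for Newton non-degenerate polynomials in two
variables; see also \cite{Ph}.
\end{remark}

The first step holds in every dimension. It shows that all the numerical
hypotheses and the continuity hypothesis of \cite[Theorem 1]{Bo1} follow from
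the constancy of two numbers.

\begin{theorem}\label{th:B}
Let $n\ge2$ and let $(f_t)$ be a continuous family of polynomials with isolated
singularities, with $\chi(f_t)$ and $\#\B(f_t)$ constant. Then:
\begin{enumerate}
\item $\B(f_t)=\{c_1(t),\dots,c_m(t)\}$ for continuous functions $c_i$ with
pairwise distinct values;
\item the integers $\mu_{c_i(t)}(f_t)$ and $\lambda_{c_i(t)}(f_t)$ are constant,
and hence so are $\mu$, $\lambda$, $\#\Baff$ and $\#\Binf$;
\item the fibrations $f_t:f_t^{-1}(\Cc\setminus\B(f_t))\to\Cc\setminus\B(f_t)$
are fiber homotopy equivalent, and for $n\ne3$ differentiably isomorphic, over
diffeomorphisms of the bases.
\end{enumerate}
\end{theorem}

Under the two extra hypotheses of \cite{BT}, items (1) and (2) are contained in
Proposition 4 of that paper and its consequences.

For $n=3$, let $e(f)$ be the degree of the reduced plane curve $\{f^d=0\}$.

\begin{theorem}\label{th:C}
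Let $n=3$ and let $(f_t)$ be a continuous family of polynomials with isolated
singularities. If $\chi(f_t)$, $\#\B(f_t)$, $\deg f_t$ and $e(f_t)$ are
constant, then the $f_t$ are all topologically equivalent.
\end{theorem}

\begin{remark}
The case $e(f_t)=\deg f_t$ is the statement of \cite{BT} in the dimension
excluded there. At the affine critical points, the proof of Theorem~\ref{th:C}
uses the solution of the local $\mu$-constant problem in $\Cc^3$ given in the
recent preprint \cite{OA}. Theorems~\ref{th:A} and~\ref{th:B} do not depend on
that preprint. We do not know whether the hypotheses on $\deg f_t$ and $e(f_t)$
can be removed; see Example~\ref{ex:tdp}.
\end{remark}

When the degree varies, the projective closures of the fibers do not form a flat
family, so the local analysis at infinity of \cite{Bo1,BT} is not available. Two
arguments replace it. First, we show that critical points cannot escape by
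passing to the limit in period integrals (Section~\ref{sec:mu}). Second, we
never trivialize the family near a singularity at infinity. We delete the ends
of the critical fibers, which does not change the topological type
(Section~\ref{sec:inf}). As in \cite{LR}, the restriction $n\ne3$ comes from
the $h$-cobordism theorem.

We write $B_R$ for the closed ball of radius $R$ centered at $0\in\Cc^n$,
$\mathring B_R$ for its interior and $S_R$ for its boundary. A \emph{collar} is
a manifold diffeomorphic to $L\times[0,\infty)$, with $L$ a closed manifold.
Simply connected spaces are connected by convention.

\section{Fibrations}

This section concerns a single polynomial. We call $f$ \emph{admissible} if it
has finitely many critical points and there is a finite set $\B$ with the
following properties.
\begin{itemize}
\item[(P1)] The fibers over $\Cc\setminus\B$ are smooth. For each compact
$K\subset\Cc\setminus\B$, the fibers over $K$ are transversal to $S_R$ for all
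$R\ge R(K)$. In particular $f$ is a smooth fibration over $\Cc\setminus\B$.
\item[(P2)] The generic fiber is $(n-2)$-connected, and $\chi(F_c)\ne\chi(f)$
for $c\in\B$.
\item[(P3)] If $n\ge4$, every fiber is simply connected.
\end{itemize}
We put $b_c=(-1)^n(\chi(F_c)-\chi(f))$, and we let $b$ be the $(n-1)$-th Betti
number of the generic fiber. Thus $\chi(f)=1+(-1)^{n-1}b$.

We shall prove Theorems~\ref{th:A} and~\ref{th:B} for all families of admissible
polynomials, with $\lambda_c$ defined as $b_c-\mu_c$. This also covers the tame
polynomials of \cite{Br}, for which $\Sigma$ may be infinite.

\begin{lemma}
A polynomial with isolated singularities is admissible.
\end{lemma}

\begin{proof}
Property (P1) is \cite[Lemma 5]{Bo1}, and (P2) was recalled with \eqref{eq:chi}.

Let $n\ge4$, let $c\in\Cc$ and let $H$ be a generic affine hyperplane. Since
$\bar F_c$ has isolated singularities, it is normal and irreducible, and
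$\bar F_c\cap\bar H$ is smooth. So the set $\Sigma$ of $f|_H$ is empty. Hence
$f|_H$ has isolated singularities and $c\notin\B(f|_H)$. Therefore $F_c\cap H$
is a generic fiber of a polynomial in $n-1\ge3$ variables, and it is simply
connected. By the Zariski--Lefschetz theorem \cite[II.5.1]{GM}, $\pi_1(F_c\cap H)$
surjects onto the fundamental group of the smooth part of $F_c$. By normality,
that group surjects onto $\pi_1(F_c)$.
\end{proof}

We recall a consequence of Morse theory \cite{AF}. Let $W$ be the part of a
fiber between two spheres. Assume that $W$ is smooth and transversal to both
spheres. Then $W$ is built from its inner boundary by handles of index
$\le n-1$, and from its outer boundary by handles of index $\ge n-1$. The inner
boundary may be empty. Any given fiber is transversal to all large spheres. So
for a smooth fiber $F$ transversal to $S_R$,
\begin{equation}\label{eq:AF}
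H_k(F,F\cap B_R)=0\ \text{ for } k\ge n,\qquad H_{n-1}(F,F\cap B_R)\text{ is free.}
\end{equation}
In particular $H_{n-1}(F\cap B_R)\to H_{n-1}(F)$ is injective.

The next lemma is standard; its first item goes back to Broughton \cite{Br}.

\begin{lemma}\label{lem:van}
Let $f$ be admissible.
\begin{enumerate}
\item We have $b_c>0$ for $c\in\B$, and $\sum b_c=b$. If $D$ is an open disk and
$s\in D\setminus\B$, the kernel of $H_{n-1}(F_s)\to H_{n-1}(f^{-1}(D))$ has rank
$\sum_{c\in D}b_c$.
\item For $s\ne c$ near $c$, the Milnor fibers of the critical points on $F_c$
span a subspace of dimension $\mu_c$ in $H_{n-1}(F_s;\Cc)$.
\item If $n\ge4$, then $F_c\cap S_R$ is simply connected for each $c\in\Cc$ and
all large $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T_c$ be the preimage of a small disk around $c$. A choice of paths and
excision give
$$H_*(f^{-1}(D),F_s)=\bigoplus_{c\in\B\cap D}H_*(T_c,F_{s_c}),$$
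where $s_c$ is a regular value near $c$. This is compatible with enlarging $D$
to $\Cc$. For $D=\Cc$ the left side is $\tilde H_{*-1}(F_s)$, which is
concentrated in degree $*=n$. So each summand is concentrated in degree $n$, and
the boundary map $H_n(f^{-1}(D),F_s)\to H_{n-1}(F_s)$ is injective. Since
$T_c\setminus F_c$ fibers over a punctured disk, $\chi(T_c)=\chi(F_c)$. Hence
the summand for $c$ has rank $b_c$, which is non-zero by (P2).

(2), (3) Take $R$ large, then $s$ close to $c$, and put $S=F_s\cap B_R$. Up to
homotopy, $F_c$ is obtained from $S$ by attaching cones on the Milnor fibers,
which are wedges of $(n-1)$-spheres. As $F_c$ is affine of dimension $n-1$, we
have $H_n(F_c)=0$. So the $(n-1)$-th homology of the union of the Milnor fibers
injects into $H_{n-1}(S)$, and then into $H_{n-1}(F_s)$ by \eqref{eq:AF}. For
$n\ge4$, $S$ is simply connected by (P3). It is built from
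$\partial S\cong F_c\cap S_R$ by handles of index $\ge3$, so $\partial S$ is
simply connected too.
\end{proof}

The following criterion is the argument of L\^e and Ramanujam \cite{LR}.

\begin{lemma}\label{lem:hcob}
Let $n\ne3$. Let $F$ be a fiber of an admissible polynomial, smooth outside
$\mathring B_R$ and transversal to $S_R$, and put $Z=F\setminus\mathring B_R$.
Assume that $H_*(Z,\partial Z)=0$ and, if $n\ge4$, that $\partial Z$ is simply
connected. Then $Z$ is a collar.
\end{lemma}

\begin{proof}
For $R'$ large, $Z$ is the union of $W=Z\cap B_{R'}$ and a collar, and
$H_*(W,\partial Z)=0$. For $n=2$ it follows that $W$ is a union of annuli, each
joining the two spheres. For $n\ge4$ the outer boundary is simply connected by
Lemma~\ref{lem:van}. So is $W$, which is built from it by handles of index
$\ge3$. Since $\dim W\ge6$, $W$ is a product by the $h$-cobordism theorem
\cite[Theorem 9.1]{Mi}.
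\end{proof}

To pass from one fiber to a family of fibers we use Alexander's trick.

\begin{lemma}\label{lem:alex}
Let $E\to K$ be a smooth fiber bundle over a compact manifold, whose fiber is a
collar. Then $E$ is isomorphic over $K$ to $\partial E\times[0,\infty)$, by the
identity on $\partial E$.
\end{lemma}

\begin{proof}
Fix a fiberwise collar neighborhood of $\partial E$. Over small open subsets of
$K$ there are product structures that agree with it near $\partial E$. Let
$\phi_1,\phi_2$ be two such structures, over $U_1$ and $U_2$. Over $U_1\cap U_2$
put $\psi=\phi_1^{-1}\phi_2$. This map is the identity near
$\partial E\times\{0\}$.

Let $\delta_a(x,u)=(x,au)$. Put $\psi_a=\delta_a^{-1}\psi\delta_a$ for
$0<a\le1$, and $\psi_0=\id$. On any compact set $\psi_a$ is the identity for
small $a$, so $\psi_a$ is smooth in all variables, including $a$. Choose a smooth
function $a:U_1\cup U_2\to[0,1]$, equal to $0$ near $U_1\setminus U_2$ and to $1$
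near $U_2\setminus U_1$. Then $\phi_1\psi_{a(s)}$ patches $\phi_1$ with
$\phi_2$. Induction over a finite cover gives the result.
\end{proof}

\section{Family of polynomials}\label{sec:fam}

Since $[0,1]$ is connected, our theorems are local in the parameter. We fix an
admissible polynomial $f$ and a bound for the degrees, and we write $\B=\B(f)$.
A \emph{neighbor} of $f$ is an admissible polynomial $g$ with $\chi(g)=\chi(f)$
and $\#\B(g)=\#\B$. Every statement about neighbors is meant for $g$ whose
coefficients are close enough to those of $f$.

We choose the following data, in this order.
\begin{itemize}
\item A radius $R_1$ such that $\mathring B_{R_1}$ contains the critical points
of $f$, and $F_c$ is transversal to $S_R$ for all $c\in\B$ and $R\ge R_1$.
\item Disjoint closed disks $D_c$ centered at the $c\in\B$, over which the
fibers of $f$ are transversal to $S_{R_1}$.
\item A closed disk $\Delta$ containing the $D_c$ in its interior. We put
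$K=\Delta\setminus\bigcup\mathring D_c$.
\item A radius $R_0>R_1$ such that the fibers of $f$ over $K$ are transversal to
$S_R$ for all $R\ge R_0$.
\end{itemize}
Both radii can be taken arbitrarily large. For any polynomial $g$ close to $f$,
put
$$A(g)=g^{-1}\Big(\bigcup D_c\Big)\cap B_{R_1},\qquad G(g)=g^{-1}(K)\cap B_{R_0}.$$
The fibers of $g$ are still transversal to $S_{R_1}$ over the $D_c$ and to
$S_{R_0}$ over $K$, and $g$ has no critical point on $G(g)$. We apply Ehresmann's
theorem along the segment from $f$ to $g$. It gives a diffeomorphism
\begin{equation}\label{eq:G}
G(f)\longrightarrow G(g)\quad\text{over }K,
\end{equation}
which tends to the inclusion in the $C^1$ topology as $g\to f$.

The next lemma rests on a semicontinuity of vanishing cycles; compare \cite{ST2}.

\begin{lemma}\label{lem:cont}
A neighbor $g$ has exactly one critical value $c(g)$ in each $D_c$, and no other.
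Moreover $c(g)\to c$ as $g\to f$, and $b_{c(g)}(g)=b_c(f)$.
\end{lemma}

\begin{proof}
Let $D$ be an arbitrarily small open disk around $c\in\B$, and let
$s_0\in D\setminus\B$. By Lemma~\ref{lem:van} there are $b_c(f)$ homologically
independent cycles in $F_{s_0}$ which bound compact chains in $f^{-1}(D)$. Take
$R$ large, so that the cycles lie in $F_{s_0}\cap B_R$.

Let $g$ be close to $f$ and let $s\notin\B(g)$ be close to $s_0$. A small isotopy
carries $F_{s_0}\cap B_R$ to $g^{-1}(s)\cap B_R$. The transported cycles are
independent in $g^{-1}(s)$ by \eqref{eq:AF}. They bound in $g^{-1}(D)$, because
this open set contains both the chains and the track of the cycles under the
isotopy. By Lemma~\ref{lem:van} applied to $g$,
$$\sum_{c'\in D}b_{c'}(g)\ge b_c(f)>0 .$$
We sum over $c\in\B$ and use $b(g)=b(f)$. All these inequalities are equalities,
and $g$ has no critical value outside the disks. Each disk contains at least one
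critical value of $g$, hence exactly one because $\#\B(g)=\#\B$.
\end{proof}

\begin{lemma}\label{lem:gen}
For a neighbor $g$, the inclusion $G(g)\subset g^{-1}(K)$ is a fiber homotopy
equivalence. If $n\ne3$, then $g^{-1}(s)\setminus\mathring B_{R_0}$ is a collar
for $s\in K$.
\end{lemma}

\begin{proof}
Put $F'=g^{-1}(s)$, a generic fiber of $g$ by Lemma~\ref{lem:cont}. By
\eqref{eq:G}, $F'\cap B_{R_0}$ has the homotopy type of $F_s$. So $F'$ and
$F'\cap B_{R_0}$ are both $(n-2)$-connected and have the same Euler
characteristic. With \eqref{eq:AF} this gives $H_*(F',F'\cap B_{R_0})=0$.

For $n\ge4$, $F'\cap S_{R_0}\cong F_s\cap S_{R_0}$ is simply connected. So
Lemma~\ref{lem:hcob} applies for every $n\ne3$. For $n=3$ we use Whitehead's
theorem instead. In all cases the inclusion is a homotopy equivalence on each
fiber, and Dold's theorem \cite[Theorem 6.3]{Do} concludes.
\end{proof}

\section{Constancy of the affine Milnor number}\label{sec:mu}

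We now show that no critical point comes from infinity. The proof is close in
spirit to the link between vanishing cycles at infinity and the non-finiteness
of Brieskorn modules studied by Dimca and Saito \cite{DS}, but it uses only
classical facts on periods.

\begin{proposition}\label{prop:mu}
Every neighbor $g$ satisfies $\mu(g)=\mu(f)$. All its critical points are close
to those of $f$, and $\mu_{c(g)}(g)=\mu_c(f)$ for $c\in\B$.
\end{proposition}

\begin{proof}
The critical points of $g$ near those of $f$ have total Milnor number $\mu(f)$.
So it suffices to exclude a sequence of neighbors $g_k\to f$ with
$\mu(g_k)>\mu(f)$. Suppose that there is one. Let $\Omega$ be the space of
polynomial $(n-1)$-forms on $\Cc^n$.

\smallskip\noindent\emph{Step 1: limits of periods.}
Fix $c\in\B$ and $s_c\in\partial D_c$. Put $c_k=c(g_k)$ and
$H_c=H_{n-1}(F_{s_c};\Cc)$. By \eqref{eq:G} and Lemma~\ref{lem:gen}, the homology
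local systems of $g_k$ and $f$ over $\partial D_c$ are identified. Their common
monodromy on $H_c$ is $e^{2\pi iN}$, where $N$ has rational eigenvalues by the
monodromy theorem. For $\omega\in\Omega$ and $\gamma\in H_c$ consider
$$P^k_{\omega,\gamma}(s)=\int_{\gamma(s)}\omega ,$$
where $\gamma(s)$ is the parallel transport of $\gamma$ in the fibers of $g_k$.
Define $P_{\omega,\gamma}$ in the same way for $f$.

The only critical value of $g_k$ in $D_c$ is $c_k$. So $P^k_{\omega,\gamma}$ is a
multivalued holomorphic function on the whole of $D_c\setminus\{c_k\}$. It becomes
single-valued when $\gamma$ is replaced by $(s-c_k)^{-N}\gamma$. The Laurent
expansion of this single-valued function gives
$$P^k_{\omega,\gamma}(s)=\sum_{\alpha,j}a^k_{\alpha,j}(\omega,\gamma)\,
(s-c_k)^\alpha\log^j(s-c_k).$$
Here $\alpha$ is congruent modulo $\Zz$ to an eigenvalue of $N$, and
$0\le j<\dim H_c$. Similarly $P_{\omega,\gamma}$ has an expansion at $c$, with
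coefficients $a_{\alpha,j}(\omega,\gamma)$.

The Laurent coefficients are Cauchy integrals over $\partial D_c$. Over this
circle the cycles can be taken in $G(g_k)$, and they converge by \eqref{eq:G}.
Therefore the linear forms $a^k_{\alpha,j}(\omega,\cdot)$ on $H_c$ converge to
$a_{\alpha,j}(\omega,\cdot)$.

Let $V^k_c\subset H_c$ be spanned by the vanishing cycles of all the critical
points of $g_k$ on $g_k^{-1}(c_k)$. By Lemma~\ref{lem:van} it has dimension
$\mu_{c_k}(g_k)$. By a theorem of Malgrange (\cite[\S4]{Ma}, see also
\cite[\S10]{AGV}), the integral of a holomorphic $(n-1)$-form over a vanishing
cycle of an isolated critical point has only positive exponents in its
expansion. So $a^k_{\alpha,j}(\omega,\gamma)=0$ for $\alpha\le0$ and
$\gamma\in V_c^k$.

After passing to a subsequence, each $V^k_c$ has constant dimension $\nu_c$ and
converges in the Grassmannian to a subspace $V_c$. We obtain
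$\sum_c\nu_c=\mu(g_k)>\mu(f)$, and
\begin{equation}\label{eq:pos}
a_{\alpha,j}(\omega,\gamma)=0\qquad\text{for }\alpha\le0,\ \omega\in\Omega,\
\gamma\in V_c .
\end{equation}
From now on only $f$ is involved. Let $\ord_c\omega\in(0,\infty]$ be the smallest
exponent occurring in the $P_{\omega,\gamma}$ with $\gamma\in V_c$. For an integer
$m\ge0$ put
$$\Omega_m=\{\omega\in\Omega\mid\ord_c\omega>m\text{ for all }c\in\B\}.$$
By \eqref{eq:pos}, $\Omega_0=\Omega$.

\smallskip\noindent\emph{Step 2: $\codim\Omega_m\le m\,\mu(f)$.}
The space $\Omega'=\{\omega\mid d\omega\in df\wedge\Omega\}$ has codimension at
most $\mu(f)$, the dimension of the Jacobian algebra. For $\omega\in\Omega'$,
choose $\omega'$ depending linearly on $\omega$ with $d\omega=df\wedge\omega'$.
The Gelfand--Leray formula gives
$$\frac{d}{ds}P_{\omega,\gamma}=P_{\omega',\gamma}.$$
For $\gamma\in V_c$, the lowest exponent of $P_{\omega,\gamma}$ is non-zero by
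\eqref{eq:pos}. So differentiation lowers it by exactly one. Hence
$\omega'\in\Omega_m$ implies $\omega\in\Omega_{m+1}$. This gives
$\codim\Omega_{m+1}\le\mu(f)+\codim\Omega_m$.

\smallskip\noindent\emph{Step 3: $\codim\Omega_m\ge(m-m_0)\sum\nu_c$ for some
$m_0$.}
By Grothendieck's theorem \cite{Gr}, $\Omega$ surjects onto
$H^{n-1}(F_{s_c};\Cc)$. Let $\gamma_1,\dots,\gamma_{\nu_c}$ be a basis of $V_c$.
We can then choose forms $\omega_{c,1},\dots,\omega_{c,\nu_c}$ such that the
matrix $(P_{\omega_{c,i},\gamma_j})$ is invertible at $s_c$. Along a ray ending
at $c$, its entries are bounded by \eqref{eq:pos}. Its determinant has a non-zero
expansion, so its modulus is at least $|s-c|^{m_0}$ near $c$. We take the same
integer $m_0$ for all $c$.

Let $p_i$ be polynomials in one variable with
$\ord_c\sum_ip_i(f)\omega_{c,i}>m$. By Cramer's rule, each $p_i$ vanishes at $c$
to order at least $m-m_0$. Now consider the forms
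$$(f-c)^l\prod_{c'\in\B\setminus\{c\}}(f-c')^m\cdot\omega_{c,i},\qquad
c\in\B,\quad 1\le i\le\nu_c,\quad 0\le l<m-m_0 .$$
Those attached to $c$ have order $>m$ at every $c'\ne c$. So if a linear
combination lies in $\Omega_m$, the part attached to $c$ has order $>m$ at $c$.
By the preceding remark its coefficients vanish. Thus these forms are independent
modulo $\Omega_m$.

\smallskip
Letting $m\to\infty$ in Steps 2 and 3 gives $\sum\nu_c\le\mu(f)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Items (1) and (2) follow from Lemma~\ref{lem:cont} and
Proposition~\ref{prop:mu}.

For (3), let $g$ be a neighbor of $f$. Both $\Cc\setminus\B(f)$ and
$\Cc\setminus\B(g)$ are obtained from $K$ by adding collars, so it suffices to
compare the fibrations over $K$. They are fiber homotopy equivalent by
\eqref{eq:G} and Lemma~\ref{lem:gen}. For $n\ne3$, Lemmas~\ref{lem:gen}
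and~\ref{lem:alex} show that they are obtained from $G(f)\cong G(g)$ by adding a
product collar to the fibers. Hence they are differentiably isomorphic.
\end{proof}

\section{Around affine singularities}

We use two local results. The first is the non-splitting principle \cite{La}: if
a small perturbation of an isolated critical point has only one critical value
nearby, then it has only one critical point nearby. The second is the following.

\begin{theorem}[{\cite{LR,Tim,Ki} for $n\ne3$, \cite[Theorem 1.1]{OA} for $n=3$}]
\label{th:loc}
Let $u_\tau:(\Cc^n,0)\to(\Cc,0)$ be a holomorphic one-parameter family of germs
with an isolated critical point of constant Milnor number. For $\tau$ near $0$
there is a continuous family of open embeddings $\sigma_\tau$ of a neighborhood of
$0$, fixing $0$, with $\sigma_0=\id$ and $u_\tau\circ\sigma_\tau=u_0$.
\end{theorem}

Put $Y(g)=A(g)\cup G(g)$. This compact set and its trivialization already appear
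in \cite[Lemma 15]{Bo1} and \cite{BT}. We give a proof adapted to our hypotheses.

\begin{lemma}\label{lem:comp}
Let $g$ be a neighbor of $f$. There is a diffeomorphism $\Psi$ of $\Cc$, supported
in $\bigcup\mathring D_c$, with $\Psi(c)=c(g)$. There is a homeomorphism
$h:Y(f)\to Y(g)$ with $g\circ h=\Psi\circ f$, which respects the subsets $A$, $G$,
$A\cap S_{R_1}$ and $G\cap S_{R_0}$.
\end{lemma}

\begin{proof}
Let $p$ run through the critical points of $f$. Near $p$, $g$ has only one
critical value, by Lemma~\ref{lem:cont}. So it has only one critical point
$p(g)$ there, with the same Milnor number.

Consider the tuples $(g',(q_p)_p)$ such that $q_p$ is a critical point of $g'$
with Milnor number at least that of $f$ at $p$, and $g'(q_p)=g'(q_{p'})$ whenever
$f(p)=f(p')$. They form a complex algebraic set. In this set we join $(f,(p))$ to
$(g,(p(g)))$ by a short piecewise analytic path $(g_\tau,(p(\tau)))$. The $g_\tau$
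need not be admissible. Their only critical points in $B_{R_1}$ are the $p(\tau)$,
and these have constant Milnor numbers.

Put $c(\tau)=g_\tau(p(\tau))$ if $c=f(p)$. If $c\in\B$ is not an affine critical
value, let $c(\tau)$ run along the segment from $c$ to $c(g)$. Choose a piecewise
smooth isotopy $\Psi_\tau$ starting at the identity and supported in
$\bigcup\mathring D_c$, equal near $c$ to the translation by $c(\tau)-c$. Put
$\hat g_\tau=\Psi_\tau^{-1}\circ g_\tau$. It suffices to compare $\hat g_{\tau_0}$
with $\hat g_\tau$ for $\tau$ close to a given $\tau_0$, on one analytic piece of
the path. We write $\tau_0=0$.

Away from the critical points, lift $\partial/\partial\tau$ to a vector field
along which $\hat g$ is constant. We take it tangent to $S_{R_1}$ over the $D_c$
and to $S_{R_0}$ over $K$. For small $\tau$, its flow $\phi_\tau$ is defined
outside any given neighborhood of the critical points. Near a critical point $p$,
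Theorem~\ref{th:loc} applies to the complexified path. It gives embeddings
$\sigma_\tau$ with $\hat g_\tau\circ\sigma_\tau=\hat g_0$, defined on a Milnor ball
of some radius $5\rho$.

Take $\eta\ll\rho$. For $|s-c|\le\eta$, the parts of the fibers in the shell
$\rho<\|x-p\|<5\rho$ can be identified with one manifold $M$. On the smaller shell
$2\rho<\|x-p\|<4\rho$, the maps $\sigma_\tau^{-1}\phi_\tau$ are open embeddings in
$M$. They depend continuously on $(\tau,s)$ and equal the inclusion for $\tau=0$.
By the theorem of Edwards and Kirby \cite[Theorem 5.1]{EK}, for small $\tau$ we can
modify them inside a compact set so that they become the identity near
$\|x-p\|=3\rho$. The modification is continuous in $(\tau,s)$ and trivial for
$\tau=0$. This glues $\sigma_\tau$ to $\phi_\tau$. Over the disk $|s-c|\le\eta$ we
obtain an isotopy $h_\tau$ from $A(g_0)$ to $A(g_\tau)$ which respects the fibers
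and equals $\phi_\tau$ near $S_{R_1}$.

Over the circle $|s-c|=\eta$, the maps $k_\tau=\phi_\tau^{-1}h_\tau$ form a
fiber-preserving isotopy with $k_0=\id$. Over the annulus $\eta\le|s-c|\le2\eta$,
$A(g_0)$ is a product in the radial direction. At radius $(1+u)\eta$ we use the map
$\phi_\tau\circ k_{(1-u)\tau}$. On the rest of $Y(g_0)$ we use $\phi_\tau$. This is
the required homeomorphism.
\end{proof}

\section{Around singularities at infinity}\label{sec:inf}

For $g=f$, or for a neighbor $g$, consider the ends of the critical fibers:
$$Z(g)=\bigcup_{c\in\B}\big(g^{-1}(c(g))\setminus\mathring B_{R_1}\big).$$
By Proposition~\ref{prop:mu} this is a smooth manifold with boundary. It is closed
in $\Cc^n$. By the choice of $R_1$, $Z(f)$ is a collar.

\begin{lemma}\label{lem:del}
If $Z(g)$ is a collar, there is a homeomorphism
$\Theta:\Cc^n\setminus Z(g)\to\Cc^n$ with $g\circ\Theta=g$.
\end{lemma}

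\begin{proof}
We treat one critical value, which we may assume to be $0$. The corresponding part
of $Z(g)$ is $Z=L\times[0,\infty)$. Extend it to $L\times[-1,\infty)$ in the smooth
part of the fiber. Since $g$ is a submersion there, a tubular retraction together
with $g$ gives coordinates $(x,u,s)$ with $s=g$ on a set
$$T=\{(x,u,s)\in L\times[-1,\infty)\times\Cc\ \mid\ |s|\le\delta(u)\}.$$
Here $\delta$ is continuous and decreases strictly to $0$. We take $\delta$ so
small that each point of $T$ is within distance $1$ of its retraction. Then $T$ is
closed in $\Cc^n$.

For $s\ne0$ put $\ell(s)=\delta^{-1}(|s|)$, and put $\ell(0)=\infty$. Let
$\theta(u)=-2-1/u$ for $-1\le u<0$, and $\theta(u)=\infty$ for $u\ge0$. Note that
$\theta(u)\ge u$. On $T\setminus Z$ define
$$\Theta(x,u,s)=\Big(x,\ \min\Big\{\theta(u),\frac{u+\ell(s)}2\Big\},\ s\Big).$$
For $s\ne0$, the middle coordinate is an increasing homeomorphism of
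$[-1,\ell(s)]$. For $s=0$, it is a homeomorphism from $[-1,0)$ onto $[-1,\infty)$.
So $\Theta$ is a continuous bijection $T\setminus Z\to T$, and it is the identity
on the frontier of $T$. Extend it by the identity. It is a homeomorphism by
invariance of domain.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $g$ be a neighbor such that $g^{-1}(s)\setminus\mathring B_{R_0}$ is a collar
for one $s\in K$. Then there is a homeomorphism
$$H:\Cc^n\setminus Z(f)\to\Cc^n\setminus Z(g)\qquad\text{with }g\circ H=\Psi\circ f.$$
If moreover $Z(g)$ is a collar, then $f$ and $g$ are topologically equivalent.
\end{lemma}

\begin{proof}
We extend the map $h$ of Lemma~\ref{lem:comp}. By (P1),
$g^{-1}(K)\setminus\mathring B_{R_0}$ is a smooth bundle over the connected surface
$K$. By Lemma~\ref{lem:alex} it is the product of its boundary with $[0,\infty)$,
and the same holds for $f$. So $h\times\id$ extends $h$ to $f^{-1}(K)$. Outside
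$\Delta$ both fibrations are products in the radial direction, and we extend $h$
accordingly.

It remains to treat the sets
$$E(f)=f^{-1}(D_c\setminus\{c\})\setminus\mathring B_{R_1},\qquad
E(g)=g^{-1}(D_c\setminus\{c(g)\})\setminus\mathring B_{R_1}.$$
By (P1), $f$ and $\Psi^{-1}\circ g$ make them smooth bundles over
$D_c\setminus\{c\}$, whose fibers are manifolds with boundary. Trivializing along
the radii, we write each as $E^1\times(0,1]$, where $E^1$ is the part over
$\partial D_c$. The map $h$ is already defined on $E^1(f)$, and we get a
homeomorphism $h\times\id:E(f)\to E(g)$.

On the boundary $\partial E^1(f)\times(0,1]\subset A(f)$, the given map $h$ equals
$(h\times\id)\circ k$. Here $k(x,u)=(k_u(x),u)$ for a fiber-preserving isotopy
$k_u$ with $k_1=\id$. Choose a fiberwise collar neighborhood
$\partial E^1(f)\times[0,1]$ in $E^1(f)$. We precompose $h\times\id$ with
$$(x,v,u)\longmapsto(k_{\max(u,v)}(x),v,u),$$
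extended by the identity. The result agrees with $h$ on $E^1(f)$ and on the
boundary.

We have defined compatible homeomorphisms on the members of a finite closed cover
of $\Cc^n\setminus Z(f)$. Their images form the corresponding closed cover of
$\Cc^n\setminus Z(g)$. This gives $H$. If $Z(g)$ is a collar,
Lemma~\ref{lem:del} applies to both $f$ and $g$. Then
$\Phi=\Theta_g\circ H\circ\Theta_f^{-1}$ satisfies $g\circ\Phi=\Psi\circ f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
By (P2), $\B$ is the set of values at which the Euler characteristic of the fiber
is not the generic one. So $\chi$ and $\#\B$ are topological invariants.

Conversely, let $g$ be a neighbor of $f$. By Lemmas~\ref{lem:gen}, \ref{lem:ext}
and~\ref{lem:del},
$$\Cc^n\setminus Z(g)\ \cong\ \Cc^n\setminus Z(f)\ \cong\ \Cc^n .$$
Poincar\'e--Lefschetz duality and Alexander duality then give, for all $k$,
$$H_{2n-2-k}(Z(g),\partial Z(g))\cong H^k_c(Z(g))\cong
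H_{2n-k}(\Cc^n,\Cc^n\setminus Z(g))=0 .$$
For each $c\in\B$, the manifold $g^{-1}(c(g))\cap S_{R_1}$ is diffeomorphic to
$F_c\cap S_{R_1}$. For $n\ge4$ it is therefore simply connected, by
Lemma~\ref{lem:van}. Lemma~\ref{lem:hcob}, applied to each critical fiber of $g$,
shows that $Z(g)$ is a collar. By Lemma~\ref{lem:ext}, $f$ and $g$ are
topologically equivalent. So the topological type of $f_t$ is locally constant on
$[0,1]$.
\end{proof}

\section{Polynomials in three variables}

Let $n=3$. Lemma~\ref{lem:hcob} is no longer available, and we obtain the collars
from a pencil of planes. Controlling triviality at infinity by counting the
critical points of a linear form is a method of Tib\u ar \cite{Ti}.

\begin{proof}[Proof of Theorem \ref{th:C}]
Let $f$ and its neighbor $g$ have isolated singularities, the same degree $d$ and
the same $e$. We may assume $d\ge2$. Choose linear coordinates $(x,y,z)$ such that
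the line at infinity $\Lambda=\{z=0\}$ avoids $\Sigma(f)$ and meets $\{f^d=0\}$ in
$e$ distinct points. Then $\Lambda$ also avoids $\Sigma(g)$. It meets $\{g^d=0\}$
near each of these $e$ points, hence in exactly $e$ points, and transversally to
the reduced curve.

We claim that the closure of every plane section $\{g=s,\ z=u\}$ is smooth at these
points. At a point of a reduced component of $\{g^d=0\}$, this follows from
transversality. At a point of a multiple component all derivatives of $g^d$ vanish,
so $g^{d-1}\ne0$ there. This value is the derivative of the homogenized equation of
the section with respect to the homogenizing variable. The claim follows.

Thus all sections are reduced curves. The Euler characteristic of a section is
$3d-d^2-e$ plus the sum of its Milnor numbers. The singular points of the sections
of $g^{-1}(s)$ form the scheme
$$\Gamma(g,s)=\{g-s=g_x=g_y=0\}.$$
It is finite, since $z$ has finitely many critical values on $g^{-1}(s)$. By
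Teissier's formula \cite[II.1.2]{Te}, its length at a point is the sum of the
Milnor numbers of the surface and of the section at this point. Integrating the
Euler characteristic of the sections over $u\in\Cc$, we get
\begin{equation}\label{eq:polar}
\operatorname{length}\Gamma(g,s)=\chi(g^{-1}(s))-(3d-d^2-e)+\mu_s(g).
\end{equation}
All this holds for $f$ as well.

Fix $s_0\in K$. Let $(s,s',R)$ be either $(s_0,s_0,R_0)$ or $(c,c(g),R_1)$ with
$c\in\B$. We may suppose that the radii were chosen with
$\Gamma(f,s)\subset\mathring B_R$. By \eqref{eq:polar}, Lemma~\ref{lem:cont} and
Proposition~\ref{prop:mu}, the schemes $\Gamma(f,s)$ and $\Gamma(g,s')$ have the
same length. Conservation of number gives $\Gamma(g,s')\subset\mathring B_R$.

Let $X(g)\subset\Pp^3\times\Cc$ be the family of the closures of the sections of
$g^{-1}(s')$, parametrized by $u\in\Cc$. It is the union of $g^{-1}(s')$ and of $e$
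disjoint constant sections, which we call marked. The projection $u$ is proper,
and it is a submersion outside $\mathring B_R$. Fix $a$ with $|z|<a-1$ on $B_R$.
Over $|u|\ge a-1$, $X(g)$ with its marked sections is a locally trivial fibration.
Hence $g^{-1}(s')\setminus\mathring B_R$ is diffeomorphic to its open subset
$\{|z|<a\}$. The same is true for $F_s\setminus\mathring B_R$.

The compact manifolds $(X(f)\cap\{|u|\le a\})\setminus\mathring B_R$ and
$(X(g)\cap\{|u|\le a\})\setminus\mathring B_R$ are cut out transversally by close
equations, and their marked sections are close. So there is a diffeomorphism
between them respecting the boundary and the marked sections. It follows that
$g^{-1}(s')\setminus\mathring B_R$ is diffeomorphic to
$F_s\setminus\mathring B_R$, which is a collar. Both hypotheses of
Lemma~\ref{lem:ext} hold, so $f$ and $g$ are topologically equivalent.
\end{proof}

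\section{Examples}

\begin{example}
The family $f_t=x\big(x(y+tx^2)+1\big)$ of \cite{Bo1} has $\mu=0$, $\lambda=1$ and
$\B=\{0\}$ for all $t$. Its degree drops at $t=0$. Its topological type is
constant, as observed there, and this is now a case of Theorem~\ref{th:A}.
\end{example}

\begin{example}
Proposition~\ref{prop:mu} needs the constancy of $\#\B$. For the family
$f_t=x^2y^2+txy+x$ of \cite{Bo2}, $(\mu,\lambda)$ is $(0,2)$ at $t=0$ and $(1,1)$
for $t\ne0$. The two critical values $0$ and $-t^2/4$ merge at $t=0$.
\end{example}

\begin{example}
The critical points must be isolated. For $f_t=x^2y+tx$ the generic fiber is always
$\Cc^*$, and $0$ is the only atypical value. But $f_1$ is a submersion, while $f_0$
is not a topological submersion along $x=0$. So they are not topologically
equivalent.
\end{example}

\begin{example}\label{ex:tdp}
Let $n=3$ and
$$f_t=\frac{(1+txz)^3-(1+tyz)^2}{tz},\qquad f_0=3x-2y .$$
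For $t\ne0$, the smooth fiber $f_t^{-1}(1)$ is a contractible surface of
tom Dieck and Petrie \cite{tDP}. By Ramanujam's theorem \cite{Ra}, it is not
homeomorphic to $f_0^{-1}(1)\cong\Cc^2$. So in a family of smooth surfaces in
$\Cc^3$, a homologically trivial cobordism at infinity need not be a product. This
does not disprove Theorem~\ref{th:A} for $n=3$, because $f_t$ has a curve of
critical points for $t\ne0$. It shows that a proof for $n=3$ would have to use more
than the homotopy type of one fiber.
\end{example}

\end{document}
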